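\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\csf}{X}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Claw-free graphs with almost all Schur coefficients negative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conjecture of Gasharov and Stanley that claw-free graphs are
Schur-positive was disproved in 2026 by two graphs on $12$ vertices, each
with one negative Schur coefficient. We construct connected claw-free graphs
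$G_n$ on $n$ vertices such that $[s_\lambda]\,\csf_{G_n}<0$ for a proportion
$1-o(1)$ of all partitions $\lambda$ of $n$. They are line graphs of
bipartite multigraphs. We also give connected examples of independence
number five in which almost all nonzero Schur coefficients are negative.
The negative sign comes from a double root of a matching polynomial of
$K_{3,5}$.
\end{abstract}

\section{Introduction}

Stanley \cite{Stanley95} attached to each finite graph $G$ the symmetric
function
\[
\csf_G=\sum_{\kappa}\prod_{v\in V(G)}x_{\kappa(v)},
\]
where $\kappa$ runs over the proper colourings of $G$ by positive integers.
It is Schur-positive for claw-free incomparability graphs \cite{Gasharov96},
and a conjecture of Gasharov and Stanley \cite[Conjecture~1.4]{Stanley98}
predicted the same for every claw-free graph. Prajapati \cite{P26} and,
independently, Matherne and Morales \cite{MM26} found two counterexamples on
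$12$ vertices. In each, exactly one of the $77$ Schur coefficients is
negative \cite{P26}. Wang, Zhang and Zhao \cite{WZZ26} then gave two infinite
families of connected counterexamples and exhibited one negative coefficient
in each member. In the other direction, Bayer, Castellano and Celano
\cite{BCC26} proved that $[s_\lambda]\,\csf_G\ge0$ for claw-free $G$ whenever
$\lambda_3\le1$.

We show that a single connected graph can violate the conjecture at almost
every partition. Let $p(n)$ be the number of partitions of $n$.

\begin{theorem}\label{thm:main}
There are connected claw-free graphs $G_n$ on $n$ vertices, $n=1,2,\dots$,
such that
\[
\lim_{n\to\infty}
\frac{\#\{\lambda\vdash n:\ [s_\lambda]\,\csf_{G_n}<0\}}{p(n)}\;=\;1 .
\]
Each $G_n$ is the line graph of a bipartite multigraph.
\end{theorem}

The negative coefficients are produced by the following subgraph. For a
partition or vector $\mu=(\mu_1,\dots,\mu_5)$ put
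$\gap\mu=\min(\mu_1-\mu_2,\dots,\mu_4-\mu_5,\mu_5)$. The conjugate of a
partition $\mu$ is written $\mu'$.

\begin{theorem}\label{thm:core}
Let $H$ be obtained from $K_{3,5}$ by replacing every edge with $W$ parallel
edges and attaching $D$ pendant edges at each vertex $u_1,\dots,u_5$ of the
larger side. Let $\Gamma=L(H)$, $N=5D+15W$, and
$\gamma_\mu=[s_{\mu'}]\,\csf_\Gamma$ for $\mu\vdash N$. Then $\gamma_\mu=0$
unless $\mu$ has at most five rows. For every $\varepsilon>0$ there are $W$
and $c,C>0$ such that, for all large $D$ and with $S=D!^5D^{15W+6}$,
\[
|\gamma_\mu|\le CS\quad\text{for all }\mu,\qquad
\gamma_\mu\le-cS\quad\text{if $\mu$ has five rows and }
\gap\mu\ge\varepsilon D .
\]
\end{theorem}

The gap condition excludes only a proportion $O(\varepsilon)$ of the
partitions with at most five rows. So among connected claw-free graphs of
independence number five, the proportion of nonzero Schur coefficients that
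are negative can already be arbitrarily close to $1$.

\emph{Earlier work and methods.} Reading coefficients of $\csf_G$ from the
roots of a weighted independence polynomial goes back to Stanley
\cite{Stanley98}. Our local analysis is in the spirit of the work of
Baryshnikov and Pemantle \cite{BP11} on quadratic singularities. The matching
polynomial was treated as a hyperbolic polynomial by Amini \cite{Amini}, and
the transfer of matrix inequalities to hyperbolic polynomials follows Gurvits
\cite{Gurvits}. A clique is attached by a bridge in \cite{WZZ26}; we attach a
long chain of cliques and analyse it in the group algebra of the symmetric
group, an approach to $\csf_G$ developed by Pawlowski \cite{Pawlowski}.

\section{Proof of Theorem~\ref{thm:core}}

Throughout, $c$ and $C$ denote positive constants that may change from line
to line, and $\ii=\sqrt{-1}$. We first let $D\to\infty$ with $W$ fixed, and
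then find the sign of the limit for large $W$.

\subsection{A coefficient formula}

For $a\in\C^5$ and $w\in\C^{15}$, the latter indexed by the edges of
$K_{3,5}$, define the roots $y=y(a,w)$ by
\[
P(z;a,w)=\sum_{M}\ \prod_{e\in M}(-w_e)\prod_{u_j\notin V(M)}(z-a_j)
=\prod_{j=1}^5(z-y_j),
\]
where $M$ runs over the matchings of $K_{3,5}$. Give each edge of $H$ a
variable. Let $a_j$ be the sum of the variables of the pendant edges at
$u_j$, and $w_e$ the sum over the edges replacing $e$. Then
$\prod_j(1+xy_j)$ is the generating polynomial of the matchings of $H$. Hence
$\csf_\Gamma$ is the coefficient of the product of all edge variables in
\[
\prod_{l\ge1}\prod_{j=1}^5(1+x_ly_j)=\sum_\mu s_{\mu'}(x)s_\mu(y).
\]
This proves the first assertion of the theorem. Writing $a^D=\prod_j a_j^D$
and $w^W=\prod_e w_e^W$, it also gives
\begin{equation}\label{eq:coef}
\gamma_\mu=D!^5\,W!^{15}\,[a^Dw^W]\,s_\mu(y(a,w)).
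\end{equation}

We use two properties of the roots. First, $y(t+ra,rw)=t+r\,y(a,w)$ for
scalars $t,r$. Second, if all $|w_e|\le1$, then the roots can be labelled so
that
\begin{equation}\label{eq:near}
|y_j-a_j|\le C .
\end{equation}
Indeed, $K_{3,5}$ has $15$, $60$, $60$ matchings of sizes $1$, $2$, $3$, so
$|P/\prod_j(z-a_j)-1|<1$ outside the discs $|z-a_j|<20$, and Rouch\'e's
theorem applies to each component of their union.

Put $\Delta(y)=\prod_{i<j}(y_i-y_j)$. For $m\in\R^5$ let $\Phi_m$ be the
entire function
\[
\Phi_m(y)=\det(e^{m_iy_j})_{i,j=1}^5\big/\Delta(y).
\]

\begin{lemma}\label{lem:divide}
Let $F$ be entire on $\C^5$, and suppose that $|\Delta F|\le B$ at all points
$y+\zeta(1,2,3,4,5)$ with $|\zeta|\le22$. Then
$|F(y)|\le CB\prod_{i<j}(1+|y_i-y_j|)^{-1}$.
\end{lemma}

\begin{proof}
Choose $r\in[1,22]$ at distance at least $1$ from the ten numbers
$|y_i-y_j|/(j-i)$. On the circle $|\zeta|=r$ we have
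$|y_i-y_j+\zeta(i-j)|\ge\max(1,|y_i-y_j|-88)$. Apply the maximum principle
in $\zeta$.
\end{proof}

\subsection{The limit in $D$}

By homogeneity we may set $a_5=1$ in \eqref{eq:coef}. Replace $w$ by $w/D$,
and extract the coefficient on the torus $|w_e|=1$, $a_j=e^{\ii\alpha_j/D}$,
where $\alpha_5=0$. This gives
\[
\frac{(2\pi)^4\gamma_\mu}{W!^{15}S}
=\int_{[-\pi D,\pi D]^4}e^{-\ii\sum\alpha_j}\,[w^W]\,
D^{-10}s_\mu\Bigl(1+\frac{y(D(a-1),w)}{D}\Bigr)\,d\alpha .
\]
We have $\Delta(y)D^{-10}s_\mu(1+y/D)=\det((1+y_j/D)^{\mu_i+5-i})$. By
\eqref{eq:near}, Lemma~\ref{lem:divide} and the inequality of arithmetic and
geometric means, the integrand is bounded by
\begin{equation}\label{eq:dom}
C\prod_{i<j}(1+D|a_i-a_j|)^{-1}\le
C\sum_{k=1}^5\prod_{j\ne k}(1+D|a_j-a_k|)^{-5/2}.
\end{equation}
Integrate the $k$th term using the arguments of the $a_j/a_k$ as coordinates.
Its integral is bounded, and the region $|\alpha|\ge T$ contributes
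$O(T^{-3/2})$, uniformly in $D$. In particular $|\gamma_\mu|\le CS$.

If $D\to\infty$ and $\mu/D\to m$, then $D^{-10}s_\mu(1+y/D)\to\Phi_m(y)$
locally uniformly, by Lemma~\ref{lem:divide} applied to the difference. So the
integral tends to
\[
F_W(m)=\int_{\R^4}e^{-\ii\sum\alpha_j}\,[w^W]\,
\Phi_m(y(\ii\alpha,w))\,d\alpha .
\]
By compactness it remains to prove that, for large $W$,
\begin{equation}\label{eq:goal}
F_W<0\quad\text{on}\quad
\mathcal M=\Bigl\{m\in\R^5:\ \sum m_i=5,\ \gap m\ge\varepsilon\Bigr\}.
\end{equation}
In the rest of this section the constants depend only on $\varepsilon$.

At $a=0$ and $w=(1,\dots,1)$ we have $P=z^2(z^3-15z^2+60z-60)$, with roots
\[
\zeta_1\in(9,10),\quad\zeta_2\in(4,5),\quad\zeta_3\in(1,2),\quad
\zeta_4=\zeta_5=0 .
\]
For $m\in\mathcal M$ put $E=\sum m_i\zeta_i$ and $R=15W/E$. The integrand of
$F_W(m)$ is unchanged when a constant is added to all five $\alpha_j$. We may
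therefore integrate over $\mathcal V=\{\alpha\in\R^5:\sum\alpha_j=0\}$.
Rescaling $\alpha$ and $w$ by $R$ shows that $F_W(m)$ is a positive multiple
of
\[
I=\int_{\mathcal V}\int_{[-\pi,\pi]^{15}}
\Phi_m\bigl(R\,y(\ii\alpha,e^{\ii\varphi})\bigr)\,
e^{-\ii W\sum\varphi_e}\,d\varphi\,d\alpha .
\]

\subsection{Real parts of the roots}

\begin{lemma}\label{lem:real}
For $m\in\mathcal M$, $\alpha\in\mathcal V$, $\varphi\in[-\pi,\pi]^{15}$ and
any labelling of the roots $y(\ii\alpha,e^{\ii\varphi})$,
\[
\sum_jm_j\re y_j\le E-c\min(1,|\alpha|^2+|\varphi|^2).
\]
\end{lemma}

\begin{proof}
Let $\sigma_k$ be the sum of the $k$ largest real parts. The left side is at
most $\sum_k(m_k-m_{k+1})\sigma_k$, where $m_6=0$, and
$\sigma_5=\sum_e\cos\varphi_e\le15-c|\varphi|^2$. So it suffices to prove
\begin{equation}\label{eq:two}
\sigma_k\le\zeta_1+\dots+\zeta_k\quad(k\le4),\qquad
\sigma_1\le\zeta_1-c\min(1,|\alpha|^2).
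\end{equation}

For $\xi=(v,b)\in\C^8\times\C^{15}$, indexed by the vertices and edges of
$K_{3,5}$, put
\[
q(z;\xi)=\sum_M\ \prod_{e\in M}(-b_e^2)\prod_{u\notin V(M)}(z-v_u).
\]
Let $\Lambda_k(\xi)$ be the sum of the $k$ largest real parts of its roots.
For real $\xi$ all roots are real, by the multivariate Heilmann--Lieb theorem
\cite{HL72}. The Helton--Vinnikov theorem \cite{HV07,LPR05} states that a real
form in $(z,s,t)$ that is monic in $z$, and real-rooted in $z$ for all real
$s,t$, equals $\det(z-sA-tB)$ for some real symmetric matrices $A,B$. This
applies to $q(z;s\xi+t\eta)$ for real $\xi,\eta$. By Ky Fan's inequalities,
the sum of the $k$ largest eigenvalues of $A$ is convex in $A$, and it bounds
the sum of the real parts of any $k$ eigenvalues of $A+\ii B$. Hence
$\Lambda_k$ is convex on real points, and
$\Lambda_k(\xi+\ii\eta)\le\Lambda_k(\xi)$. On real points $\Lambda_k$ is also
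even in each $b_e$, so it is nondecreasing in $|b_e|$.

Take $v_{u_j}=\ii\alpha_j$, take $v_u=-T$ at the other three vertices, and
take $b_e=\sqrt T e^{\ii\varphi_e/2}$. By the above, $\Lambda_k$ at this point
is at most its value at $\alpha=0$, $\varphi=0$. There
$q=z^2\prod_{i\le3}(z(z+T)-T\zeta_i)$, so this value is at most
$\zeta_1+\dots+\zeta_k$. As $T\to\infty$ we have
$q/T^3\to P(z;\ii\alpha,e^{\ii\varphi})$, and Hurwitz's theorem gives the first
part of \eqref{eq:two}.

For the second part, let $z$ be a root with real part $x=\sigma_1$. We may
assume that $8\le x\le\zeta_1$. Give each edge $e$ at $u_j$ the weight
$t_e=e^{\ii\varphi_e}/(z-\ii\alpha_j)$, so that $|t_e|\le1/x$. For an induced
subgraph $F$ of $K_{3,5}$ let $Q(F)=\sum_M\prod_{e\in M}(-t_e)$, summed over
the matchings of $F$. Let $Q_0(F)$ be the same sum with every weight equal to
$1/x$. Then $Q(K_{3,5})=0$. For $F\subseteq K_{2,5}$ the number $Q_0(F)$ has
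the form $1-j/x$ or $1-2j/x+j(j-1)/x^2$ with $0\le j\le5$, so it is positive.
The recurrence
\[
Q(F)=Q(F-v)-\sum_{u\sim v}t_{uv}\,Q(F-u-v)
\]
now gives $|Q(F)/Q(F-v)|\ge Q_0(F)/Q_0(F-v)$ for such $F$, by induction.
Apply the recurrence to $K_{3,5}$ at a vertex of the smaller side. It gives
\[
1\le h(x)\cdot\frac15\sum_j\frac{x}{|z-\ii\alpha_j|},\qquad
h(x)=\frac{5\,Q_0(K_{2,4})}{x\,Q_0(K_{2,5})}
=\frac{5(x^2-8x+12)}{x(x^2-10x+20)} .
\]
Since $\sum\alpha_j=0$, some $|\im z-\alpha_j|$ is at least
$|\alpha|/\sqrt5$. Hence $h(x)\ge1+c\min(1,|\alpha|^2)$. As $h(\zeta_1)=1$ and
$h$ is Lipschitz on $[8,10]$, the second part of \eqref{eq:two} follows.
\end{proof}

\subsection{The sign of the integral}

Write $\alpha=\rho\theta$ with $\rho\ge0$ and $\theta$ in the unit sphere of
the four-dimensional space $\mathcal V$, so that
$d\alpha=\rho^3\,d\rho\,d\theta$. Let $\chi(\rho,\varphi)$ be a smooth cutoff
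with small support that equals $1$ near the origin. Inserting $\chi$ changes
$I$ by $O(e^{R(E-c)})$. This follows from Lemmas~\ref{lem:divide}
and~\ref{lem:real} and \eqref{eq:near}, because
$\prod_{i<j}(1+|\alpha_i-\alpha_j|)^{-1}$ is integrable on $\mathcal V$, as in
\eqref{eq:dom}.

The three simple roots are analytic on the support of $\chi$. By homogeneity,
the symmetry of $K_{3,5}$ and $\sum\alpha_j=0$,
\[
y_i=\zeta_i+\frac{\ii\zeta_i}{15}\sum_e\varphi_e+O(\rho^2+|\varphi|^2)
\qquad(i\le3).
\]
Every matching misses at least two of the $u_j$, so
$\rho^{-2}P(\rho z;\ii\rho\theta,w)$ is a polynomial in all its variables. At
$\rho=0$ and $w=(1,\dots,1)$ it equals
\[
-6\sum_{j<k}(z-\ii\theta_j)(z-\ii\theta_k)=-60z^2-3 ,
\]
whose roots are simple. Thus $y_4=\rho z_+$ and $y_5=\rho z_-$, where $z_\pm$
are analytic in $(\rho,\theta,\varphi)$ and equal $\pm\ii/\sqrt{20}$ at
$\rho=0$, $\varphi=0$. Consequently $\rho^3/\Delta(y)=\rho^2g/\ii$, where $g$
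is analytic and equals a positive constant at $\rho=0$, $\varphi=0$.

Expand the determinant in $\Phi_m(Ry)$. If the support of $\chi$ is small
enough, every permutation other than the identity and $(4\,5)$ contributes
$O(e^{R(E-c)})$. Put $\tau=(m_4-m_5)/\sqrt{20}$. Since $W=RE/15$, the two
remaining terms, multiplied by $e^{-\ii W\sum\varphi_e}$, are
$\pm\exp(R(E\pm\ii\tau\rho-U_\pm))$, where $U_\pm$ is analytic and
\[
U_\pm=O(\rho^2+|\varphi|^2),\qquad \re U_\pm\ge c(\rho^2+|\varphi|^2).
\]
The last inequality is Lemma~\ref{lem:real}. With
$A_\pm(\rho)=\iint\chi g\,e^{-RU_\pm}\,d\varphi\,d\theta$ we obtain
\[
R^{10}e^{-RE}I=\sum_\pm\frac{\pm1}{\ii}\int_0^\infty
\rho^2A_\pm(\rho)\,e^{\pm\ii R\tau\rho}\,d\rho+O(e^{-cR}).
\]

Differentiation under the integral sign, using
$\partial_\rho U_\pm=O(\rho+|\varphi|)$, gives
\[
|A_\pm^{(k)}(\rho)|\le CR^{(k-15)/2}e^{-cR\rho^2}\qquad(0\le k\le4).
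\]
So $f=\rho^2A_\pm$ satisfies $f(0)=f'(0)=0$, $f''(0)=2A_\pm(0)$,
$f'''(0)=O(R^{-7})$ and $\int_0^\infty|f^{(4)}|=O(R^{-7})$. Four integrations
by parts yield
\[
R^{10}e^{-RE}I=-\frac{2\,(A_+(0)+A_-(0))}{(R\tau)^3}+O(R^{-11}).
\]
At $\rho=0$ the quadratic part of $U_\pm$ in $\varphi$ is real, because
$y_i(0,w)$ is real for real $w$ near $(1,\dots,1)$. It is positive definite by
the bound on $\re U_\pm$. Rescaling $\varphi$ by $R^{-1/2}$ shows that
$R^{15/2}A_\pm(0)$ converges, uniformly on $\mathcal M$, to a positive Gaussian
integral that is bounded away from zero. The real number $R^{10}e^{-RE}I$ is
therefore at most $-cR^{-21/2}$ for large $W$. This proves \eqref{eq:goal} and
Theorem~\ref{thm:core}. \qed

\section{Proof of Theorem~\ref{thm:main}}

We enlarge $\Gamma$ by a chain of small cliques. A Schur coefficient of the
enlarged graph is a nonnegative combination of the $\gamma_\mu$, and for a
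typical partition the weights concentrate on shapes $\mu$ with large gaps.

Write $f^{\lambda/\mu}$ for the number of standard tableaux of shape
$\lambda/\mu$, and $\chi^\lambda$ for the irreducible character of the
symmetric group. The content of the cell in row $i$ and column $j$ is
$\ct=j-i$.

\subsection{Typical partitions and the graph}

Put
\[
Z=\frac{\sqrt{6n}}{\pi}\log\frac{\sqrt{6n}}{\pi},\qquad
L=\frac nZ\asymp\frac{\sqrt n}{\log n}.
\]
For $K\ge1$, call $\lambda\vdash n$ \emph{$K$-typical} if
\begin{itemize}
\item $|\lambda_i-Z|\le K\sqrt n$ for $i\le6$, and
$\lambda_i-\lambda_{i+1}\ge\sqrt n/K$ for $i\le5$;
\item $\lambda$ has at most $2Z$ parts, and at most $n^{2/5}$ of them exceed
$Z/3$.
\end{itemize}
For a uniformly random $\lambda\vdash n$, the vector
$((\lambda_i-Z)/\sqrt n)_{i\le6}$ converges in distribution to a law with a
density \cite{EL41,Fristedt}. The number of parts has the same distribution as
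$\lambda_1$. The Hardy--Ramanujan formula gives
$p(n-l)/p(n)\le Ce^{-\pi l/\sqrt{6n}}$, so the expected number of parts
exceeding $Z/3$ is $\sum_{l>Z/3}\sum_{j\ge1}p(n-jl)/p(n)=O(n^{1/3})$. Hence the
limiting proportion of $K$-typical partitions tends to $1$ as $K\to\infty$.

It therefore suffices to construct, for fixed $K$ and all large $n$, a graph
$G$ of the required kind such that
\begin{equation}\label{eq:target}
[s_{\lambda'}]\,\csf_G<0\quad\text{for every $K$-typical }\lambda\vdash n .
\end{equation}
The theorem then follows by letting $K$ grow slowly with $n$. From now on $K$
is fixed, constants may depend on $K$, and all estimates are uniform over
$K$-typical $\lambda$.

Take $W$ from Theorem~\ref{thm:core} with $\varepsilon=1/(100K^2)$, and take
$D=\lfloor30K\sqrt n\rfloor$. Put $d=\lceil n^{1/10}\rceil$ and write
\[
n-N-1=k_1d+k_2(d+1),\qquad n^{3/5}\le k_1\le n^{3/5}+d+1 .
\]
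Let $C_1,\dots,C_k$ be disjoint new cliques, $k_1$ of size $d$ and $k_2$ of
size $d+1$. Choose distinct vertices $v_j,v_j'\in C_j$. To form $G$, add to
$\Gamma$ a vertex $v_0$ adjacent to all edges of $H$ at $u_1$, then the cliques
$C_j$, and then the edges $v_{j-1}v_j'$ for $1\le j\le k$.

The graph $G$ has $n$ vertices and is connected. It is the line graph of the
bipartite multigraph obtained from $H$ by attaching at $u_1$ one more pendant
edge, followed by a chain of stars glued at leaves. In particular $G$ is
claw-free.

\subsection{A character formula}

We work in the group algebra of the symmetric group of $V(G)$. For a set $A$
of vertices let $Y_A$ be the sum of all permutations of $A$, and put
\[
Y=\prod_{j=1}^kY_{C_j},\qquad B_j=\prod_{l=1}^j\bigl(1+(v_{l-1}\,v_l')\bigr).
\]
For $\mu\vdash N$ let $\mu^i$ be obtained by adding a cell in row $i$, when
this gives a partition. Let $\Pi_\mu$ and $\Pi_{\mu^i}$ be the corresponding
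central idempotents for the symmetric groups of $V(\Gamma)$ and
$V(\Gamma)\cup\{v_0\}$. Put
\[
t_{\mu,i}=\chi^\lambda(\Pi_\mu\Pi_{\mu^i}YB_k)/f^\mu .
\]

\begin{lemma}\label{lem:char}
We have
\[
[s_{\lambda'}]\,\csf_G=\sum_{\mu}\sum_{i\le5}
\frac{\mu_i+6-i}{5}\,\gamma_\mu\,t_{\mu,i},
\]
summed over the pairs for which $\mu^i$ is a partition with at most five rows.
\end{lemma}

\begin{proof}
Let a permutation act on $(\C^n)^{\otimes V(G)}$ by permuting the factors and
multiplying by its sign. Let $\mathbf x$ act as
$\operatorname{diag}(x_1,\dots,x_n)$ on each factor. By Schur--Weyl duality,
$\tr(\mathbf xb)=\sum_\nu\chi^\nu(b)s_{\nu'}(x)$ for every element $b$ of the
group algebra. Put $z=\sum_\mu\gamma_\mu\Pi_\mu/f^\mu$ and
$J=\sum_{u\in V(\Gamma)}(u\,v_0)$. We claim that
\begin{equation}\label{eq:trace}
\tr\bigl(\mathbf x\,z(1+J/5)YB_k\bigr)=\csf_G(x_1,\dots,x_n).
\end{equation}

We take partial traces along the chain. Each operator on a single factor that
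arises commutes with all diagonal matrices, so it is diagonal. On the factors
$V(\Gamma)$, the trace of $\mathbf xz$ is $\csf_\Gamma$. Tracing these factors
out of $\mathbf xz(1+J/5)$ thus leaves on $v_0$ the diagonal entries
\[
g_l=x_l\Bigl(\csf_\Gamma-\frac15\,x_l\frac{\partial\csf_\Gamma}{\partial x_l}\Bigr).
\]
The five cliques of edges at $u_1,\dots,u_5$ partition $V(\Gamma)$ and are
permuted transitively by automorphisms. So $g_l$ enumerates the proper
colourings of $\Gamma+v_0$ in which $v_0$ has colour $l$.

Tracing out $v_0$ against $1+(v_0\,v_1')$ leaves the entries
$\sum_{l'\ne l}g_{l'}$ on $v_1'$. The diagonal entries of $Y_{C_1}$ are $1$ at
injective colourings of $C_1$ and $0$ elsewhere. Tracing out
$C_1\setminus\{v_1\}$ therefore leaves on $v_1$ the enumerators of the proper
colourings up to $C_1$, sorted by the colour of $v_1$. Continuing along the
chain proves \eqref{eq:trace}.

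Finally, the Jucys--Murphy element $J$ acts on $\Pi_\mu\Pi_{\mu^i}$ by the
content $\mu_i+1-i$ of the added cell. Only shapes $\mu$ with at most five rows
occur, and for $i=6$ the factor $1+J/5$ vanishes.
\end{proof}

\subsection{Removing the cliques}

\begin{lemma}\label{lem:chain}
There is a number $r=r(\lambda)>0$ such that, uniformly in $\mu$ and $i$,
\[
t_{\mu,i}=r\,f^{\lambda/\mu^i}\exp\bigl(O(n^{0.41})\bigr).
\]
\end{lemma}

\begin{proof}
Work in a unitary irreducible representation of shape $\nu\subseteq\lambda$.
For a set $F$ and a point $v\notin F$, the eigenvalues of the self-adjoint
operator $\sum_{u\in F}(u\,v)$ are contents of cells of $\nu$. Its norm is
therefore at most $2Z$. Suppose that $A$ and $B$ are positive semidefinite,
that $B$ commutes with these transpositions, and that $\chi^\nu(AB\,(u\,v))$
is the same for all $u\in F$. Averaging over $F$ then gives
\begin{equation}\label{eq:avg}
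|\chi^\nu(AB\,(u\,v))|\le\frac{2Z}{|F|}\,\chi^\nu(AB).
\end{equation}

We first remove the bridges. Let $A=\Pi_\mu\Pi_{\mu^i}Y$ and
$t_j=\chi^\lambda(AB_j)\ge0$. Let $l_j$ be the number of cliques among
$C_j,\dots,C_k$ of the same size as $C_j$, and let $F$ be their union. The
permutations of $F$ that map cliques to cliques are transitive on $F$ and
commute with $A$ and $B_{j-1}$. So \eqref{eq:avg} with $v=v_{j-1}$ gives
\[
|t_j-t_{j-1}|\le\frac{2Z}{d\,l_j}\,t_{j-1}.
\]
Moreover,
$Y_{C_j}\bigl(1+\sum_{u\in C_j}(u\,v_{j-1})\bigr)=Y_{C_j\cup\{v_{j-1}\}}$ is
positive semidefinite and commutes with $B_{j-1}$. This gives
$t_{j-1}+|C_j|(t_j-t_{j-1})\ge0$, so $t_j\ge t_{j-1}/2$. Since
$\sum_j1/l_j=O(\log n)$, we conclude that $t_k=t_0\exp(O(Z\log n/d))$. Thus
\begin{equation}\label{eq:lr}
t_{\mu,i}=\exp\bigl(O(n^{0.41})\bigr)
\sum_\nu c^\lambda_{\mu^i,\nu}\,f^\nu r_\nu,
\qquad r_\nu=\chi^\nu(Y)/f^\nu .
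\end{equation}
Here $c^\lambda_{\mu^i,\nu}$ is a Littlewood--Richardson coefficient, and
$\nu\subseteq\lambda$ has size $M=n-N-1$. The number $\chi^\nu(Y)$ is
$\prod_j|C_j|!$ times a Kostka number. It is positive, because the clique sizes
differ by at most one and $\nu$ has fewer than $k$ rows.

It remains to compare the numbers $r_\nu$. Let $\eta$ be obtained by deleting
a cell of $\nu$. For $u\in\bigcup C_j$, let $\Pi^u_\eta$ be the central
idempotent of shape $\eta$ on $\bigcup C_j\setminus\{u\}$, and let $Y^u$ be
defined like $Y$ with $u$ deleted from its clique. The sum $\sum_u\Pi_\eta^u$
is central and acts in shape $\nu$ as $Mf^\eta/f^\nu$. Hence
\[
Mf^\eta r_\nu=\sum_u\chi^\nu(\Pi^u_\eta Y)
=\sum_u\chi^\nu\Bigl(\Pi^u_\eta Y^u\Bigl(1+\sum_{u'}(u'\,u)\Bigr)\Bigr),
\]
where $u'$ runs over the other vertices of the clique of $u$.

The operator $\Pi^u_\eta Y^u$ is positive semidefinite, with trace
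$\chi^\eta(Y^u)$. Call this trace $a_\eta$ if the clique of $u$ has size $d+1$,
and $a_\eta'$ if it has size $d$. In the first case $Y^u$ has $k_1+1$ blocks of
size $d$. Apply \eqref{eq:avg} with $F$ their union and $B=1$: the term of $u$
is $a_\eta(1+O(Z/k_1))$. In the second case the term of $u$ has absolute value
at most $d\,a_\eta'$. This is at most $(d+1)a_\eta$, because Kostka numbers do
not decrease when the weight goes down in dominance order. There are $k_1d$
terms of the second kind, so
\[
f^\eta r_\nu=a_\eta\bigl(1+O(Z/k_1)+O(k_1d^2/M)\bigr)
=a_\eta\bigl(1+O(n^{-1/10}\log n)\bigr).
\]
Since $a_\eta$ does not depend on $\nu$, moving one cell of $\nu$ changes
$r_\nu$ by a factor $1+O(n^{-1/10}\log n)$. Any two partitions of $M$ inside
$\lambda$ are joined by at most $N+1=O(\sqrt n)$ such moves inside $\lambda$.
So all the $r_\nu$ agree up to a factor $\exp(O(n^{0.41}))$. Now use
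\eqref{eq:lr} and
$\sum_\nu c^\lambda_{\mu^i,\nu}f^\nu=f^{\lambda/\mu^i}$.
\end{proof}

\subsection{Counting skew tableaux}

Put $N'=N+1=(150+o(1))K\sqrt n$ and $\delta_i=\lambda_i-Z$. Choose a partition
$\mu^*\vdash N'$ with five rows such that
\[
\mu_i^*=\delta_i+\tfrac15(N'-\delta_1-\dots-\delta_5)+O(1).
\]
For large $n$ we have $\mu^*\subseteq\lambda$, $\mu_5^*\ge N'/6$ and
$\gap\mu^*\ge\sqrt n/K-O(1)$.

\begin{lemma}\label{lem:conc}
If $\mu\vdash N'$ has at most five rows and $\gap\mu<\sqrt n/(2K)$, then
$f^{\lambda/\mu}\le e^{-cL}f^{\lambda/\mu^*}$.
\end{lemma}

\begin{proof}
The formula of Okounkov and Olshanski \cite{OO98} states that
\[
\frac{n!}{(n-N')!}\,\frac{f^{\lambda/\mu}}{f^\lambda}=s^*_\mu(\lambda)
:=\sum_T\prod_{\square\in\mu}\bigl(\lambda_{T(\square)}-\ct\square\bigr).
\]
Here $T$ runs over the fillings of $\mu$ by positive integers that decrease
weakly along rows and strictly down columns. In a nonzero term all factors are
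positive (compare \cite{MZ22}). Indeed, a negative factor forces a negative
factor in the first row. The factors in that row are integers that start
nonnegative and drop by at most one at each step, so one of them is zero.

The entries exceeding $5$ occupy a partition $\kappa\subseteq\mu$. Their total
contribution is $s^*_\kappa(\bar\lambda)$, where
$\bar\lambda=(\lambda_6,\lambda_7,\dots)$. There are $n^{O(1)}$ fillings of
$\mu/\kappa$ by $1,\dots,5$. Each of their factors is
$Z\exp((\delta_{T(\square)}-\ct\square)/Z+O(n/Z^2))$, so each has weight
\[
Z^{N'-|\kappa|}\exp\Bigl(\frac1Z\sum_{\square\in\mu/\kappa}\delta_{T(\square)}
-\frac1{2Z}\sum_i(\mu_i^2-\kappa_i^2)+o(L)\Bigr).
\]
A column of $\mu/\kappa$ of height $h$ contributes at most
$\delta_1+\dots+\delta_h$ to the first sum. Since the $\delta_i$ decrease, it
follows that
\[
\sum_{\square\in\mu/\kappa}\delta_{T(\square)}
\le\sum_{i=1}^5(\delta_i\mu_i-\delta_{6-i}\kappa_i).
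\]
If $\kappa_1\le\mu_5$, equality is attained by filling each column with
$h,\dots,2,1$. Put
\[
\Psi(\mu)=\frac1Z\sum_{i=1}^5\Bigl(\delta_i\mu_i-\frac{\mu_i^2}2\Bigr),\qquad
b_\kappa=\frac{s_\kappa^*(\bar\lambda)}{Z^{|\kappa|}}
\exp\Bigl(\frac1Z\sum_{i=1}^5\Bigl(\frac{\kappa_i^2}2-\delta_{6-i}\kappa_i\Bigr)\Bigr).
\]
With $\kappa$ running over partitions with at most five rows, we have shown
that
\begin{equation}\label{eq:sandwich}
s_\mu^*(\lambda)\le Z^{N'}e^{\Psi(\mu)+o(L)}\sum_{|\kappa|\le N'}b_\kappa,
\qquad
s_{\mu^*}^*(\lambda)\ge Z^{N'}e^{\Psi(\mu^*)-o(L)}\sum_{|\kappa|\le N'/6}b_\kappa .
\end{equation}
Completing the square gives
$\Psi(\mu^*)-\Psi(\mu)=\sum_i(\mu_i-\mu^*_i)^2/(2Z)+o(1)$. This is at least
$cL$, because one of the gaps of $\mu$ is smaller than the corresponding gap of
$\mu^*$ by at least $\sqrt n/(2K)-O(1)$.

It remains to compare the two sums in \eqref{eq:sandwich}. Let
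$N'/6<|\kappa|\le N'$, and let $\ell$ be the number of parts of $\lambda$. A
nonzero term of $s^*_\kappa(\bar\lambda)$ involves only
$\lambda_6,\dots,\lambda_\ell$. Since $\ct\square\ge-4$ and
$\lambda_j+4\le\lambda_5$ for $j\ge6$, its factors satisfy
\[
0<\lambda_j-\ct\square\le(\lambda_j+4)\,e^{-\ct\square/\lambda_5}.
\]
We also have
$\sum_{\square\in\kappa}\ct\square/\lambda_5=\sum_i\kappa_i^2/(2Z)+o(L)$ and
$Ze^{\delta_{6-i}/Z}\ge\lambda_5$. With $z=(\lambda_5+\lambda_6)/2$, these
bounds and the Cauchy identity give
\begin{align*}
b_\kappa&\le e^{o(L)}\lambda_5^{-|\kappa|}\,
s_\kappa(\lambda_6+4,\dots,\lambda_\ell+4)\\
&\le e^{o(L)}\Bigl(\frac z{\lambda_5}\Bigr)^{|\kappa|}
\prod_{j=6}^\ell\Bigl(1-\frac{\lambda_j+4}z\Bigr)^{-5}.
\end{align*}
At most $n^{2/5}$ factors of the product have $\lambda_j>Z/3$, and each of
these is $O(\log^5n)$. For the others we use $-\log(1-x)\le2x$ on $[0,1/2]$ and
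$\sum_j(\lambda_j+4)\le n+8Z$. So the product is at most $e^{(10+o(1))L}$. On
the other hand,
\[
\Bigl(\frac z{\lambda_5}\Bigr)^{|\kappa|}
\le\exp\Bigl(-\frac{N'}6\cdot\frac{\lambda_5-\lambda_6}{2\lambda_5}\Bigr)
\le e^{-(12.5-o(1))L}.
\]
Hence the $n^{O(1)}$ terms with $|\kappa|>N'/6$ add up to less than
$1=b_\varnothing$. The two sums in \eqref{eq:sandwich} thus differ by a factor
of at most $2$, and the lemma follows.
\end{proof}

\subsection{Comparing the terms}

Split the sum in Lemma~\ref{lem:char} according to the value of $\gap\mu^i$.

If $\gap\mu^i\ge\sqrt n/(2K)$, then
$\gap\mu\ge\sqrt n/(2K)-1\ge\varepsilon D$. So $\gamma_\mu\le-cS$ by
Theorem~\ref{thm:core}, and the term is nonpositive. One of these terms has
$\mu^i=\mu^*$.

There are $n^{O(1)}$ other terms. In each, $|\gamma_\mu|\le CS$ and
Lemma~\ref{lem:conc} applies to $\mu^i$. By Lemma~\ref{lem:chain},
\[
[s_{\lambda'}]\,\csf_G\le rSf^{\lambda/\mu^*}
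\Bigl(-e^{-Cn^{0.41}}+e^{-cL+Cn^{0.41}}\Bigr).
\]
Since $L\asymp\sqrt n/\log n$, the right side is negative for large $n$. This
proves \eqref{eq:target} and Theorem~\ref{thm:main}. \qed

\section{Sharpness and scope}

The limit $1$ in Theorem~\ref{thm:main} is the largest possible. No individual
graph attains it, since the coefficients of hook shapes are always nonnegative
\cite{Kaliszewski}. Line graphs of bipartite multigraphs are perfect, so both
theorems hold within the class of claw-free perfect graphs. The construction
uses parallel edges, and we do not prove the corresponding statements for line
graphs of simple graphs. The proofs use no computer calculation, and we have
not made the rate of convergence explicit.

\end{document}
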